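\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}[section]
\newcommand{\wulc}{\textsc{Weighted Node Unique Label Cover}}
\newcommand{\csp}{\textsc{Weighted Binary CSP}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ex}{\mathrm{ex}}

\title{Weighted Unique Label Cover in linear time\\ using two labels per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chitnis, Cygan, Hajiaghayi, Pilipczuk and Pilipczuk solved \textsc{Node Unique Label Cover} with $k$ deletions and $s$ labels in time $2^{O(k^2\log s)}n^4\log n$, by a method that tolerates real weights. Later algorithms reach $O(s^{2k}km)$, but only without weights. We prove the following.
\begin{itemize}
\item With arbitrary nonnegative real weights, the problem can be solved deterministically in time $2^{O(k)}\bigl(s^4(n+m)+s^{(13/75+o(1))k}\bigr)$.
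\item The weighted problem reduces in linear FPT time, with overhead $2^{O(k)}s^{O(1)}$, to weighted binary CSP with $k$ constraints and domain size $s$. A converse reduction shows that the exponents of the two problems determine each other up to constant factors.
\item The labels that a solution of size $k$ can propagate from given roots are captured by $2^{O(k)}$ list assignments with \emph{two} labels per vertex, whatever the size of the alphabet.
\end{itemize}
\end{abstract}

\section{Introduction}

Many graph cut problems ask for a few vertices whose removal makes a system of local constraints consistent. \textsc{Unique Label Cover}, in which each constraint is a permutation of an alphabet of size $s$, is a common generalization of several of them, including \textsc{Odd Cycle Transversal} and \textsc{Multiway Cut}. Its fixed-parameter tractability is the main result of Chitnis, Cygan, Hajiaghayi, Pilipczuk and Pilipczuk~\cite{CCHPP}, who find a solution with at most $k$ vertices in time $2^{O(k^2\log s)}n^4\log n$. They also explain how to find a solution of minimum \emph{weight} among those with at most $k$ vertices.

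The unweighted bound has since been improved to $s^{2k}n^{O(1)}$ by Iwata, Wahlstr\"om and Yoshida~\cite{IWY}. Lokshtanov, Ramanujan and Saurabh~\cite{LRS} gave a linear-time algorithm with parameter dependence $s^{O(ks)}$, and Iwata, Yamaguchi and Yoshida~\cite{IYY} obtained $O(s^{2k}km)$. These algorithms replace the solution by another one that is no larger. The replacement may be much heavier, and we know of no published algorithm for the weighted problem that runs in time $s^{O(k)}n^{O(1)}$.

We give one that runs in linear time and has a much smaller exponent of $s$ than~\cite{IWY,IYY}.

\subsection{Our techniques}

Fix the labels of some vertices, called roots. Once a solution is deleted, these labels propagate through the components containing the roots. Our main tool, Theorem~\ref{thm:two}, lists $2^{O(k)}$ assignments of at most two labels to each vertex such that the propagated labels of \emph{every} solution obey one of them. Its proof uses the half-integral relaxation of~\cite{IWY,IYY} only to measure progress. The solution is never modified, so weights play no role.

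We use this tool three times. Applied to an auxiliary \textsc{Multiway Cut} instance, it splits the graph into zones, each attached to at most two rooted components. Applied to one component, it leaves few candidates for the labels at the attachment points. Applied inside a zone, it makes the alphabet constant. A linear-time dynamic program for constant alphabets then computes the cost of each zone, and what remains is a sparse binary CSP.

\subsection{Our results}

\subsubsection{Unique Label Cover}

An instance consists of a simple graph $G$ with $n$ vertices and $m$ edges, an alphabet $\Sigma$ of size $s$, a list $\phi_v\subseteq\Sigma$ for each vertex, and a partial permutation $\pi_{uv}=\pi_{vu}^{-1}$ of $\Sigma$ for each edge. A \emph{labeling} is a map $\Psi$ with $\Psi(v)\in\phi_v\cup\{\bot\}$ such that $\pi_{uv}(\Psi(u))=\Psi(v)$ whenever $uv$ is an edge and neither value is $\bot$. It \emph{deletes} the set $\Psi^{-1}(\bot)$, which we call a \emph{deletion set}. A \emph{solution} is a deletion set of size at most $k$.

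\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\wulc\\
\textbf{Input:} An instance as above, an integer $k$, and weights $\omega:V(G)\to\mathbb R_{\ge0}$.\\
\textbf{Output:} A solution of minimum total weight, or the conclusion that there is no solution.
\end{minipage}}
\medskip

Weights are only added and compared, at unit cost. Let $\tw(k)$ be the largest treewidth of a graph with at most $k$ edges. It is known that $\tw(k)\le(13/75+o(1))k$~\cite{KMRR,SS}.

\begin{theorem}\label{thm:main}
\wulc{} can be solved deterministically in time
\[2^{O(k)}\bigl(s^4(n+m)+s^{\tw(k)+2}\bigr).\]
\end{theorem}

The weighted edge-deletion variant has the same bound: subdivide the edges and give the original vertices prohibitive weight. For every fixed alphabet, and in particular for weighted \textsc{Odd Cycle Transversal}, the bound is $2^{O(k)}(n+m)$.

\subsubsection{The exponent of the alphabet size}

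In \csp{} we are given variables with finite domains, and cost tables of arity at most two with entries in $\mathbb R_{\ge0}\cup\{\infty\}$. We seek an assignment of minimum total cost. The tables of arity two are called \emph{constraints}.

\begin{theorem}\label{thm:red}
\wulc{} can be solved deterministically in time $2^{O(k)}s^4(n+m)$ using $2^{O(k)}s$ calls to \csp. Each call has at most $k+1$ variables, at most $k$ constraints, and domains of size at most $s$.
\end{theorem}

Theorem~\ref{thm:main} follows. For each call, compute an optimal tree decomposition of the constraint graph in time $2^{O(k)}$, and run the usual dynamic program in time $k^{O(1)}s^{\tw(k)+1}$. Any faster CSP algorithm can be substituted; see Gaspers~\cite{Gas} for a recent improvement on the constant $13/75$. There is also a converse.

\begin{theorem}\label{thm:conv}
\csp{} with $k$ constraints and domain size $d$ reduces in polynomial time to \wulc{} with $5k$ deletions and $d^2+d$ labels.
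\end{theorem}

Thus \wulc{} is solvable in time $f(k)s^{o(k)}$ times a polynomial, for some $f$, if and only if \csp{} is solvable in time $f(k)d^{o(k)}$ times a polynomial, for some $f$.

\subsection{Discussion of related work}

\paragraph{Relaxations and important separators.}
We use the algorithm of~\cite{IYY} for the relaxation as a black box. The uncrossing in Lemma~\ref{lem:lp} adapts the $k$-submodular inequality used in~\cite{IWY}. Growing a farthest minimum cut and asking about its boundary comes from the enumeration of important separators~\cite{Marx,CLL}.

\paragraph{Weighted cut problems.}
Kim, Masa\v{r}\'ik, Pilipczuk, Sharma and Wahlstr\"om~\cite{KMPSW} use flow-augmentation to solve weighted \textsc{Multicut} and \textsc{Group Feedback Vertex Set} in randomized time $2^{k^{O(1)}}n^{O(1)}$. Zones with two attachments correspond to the \emph{bipedal} instances of Marx and Razgon~\cite{MR}. The weight-preserving reduction to such instances in~\cite{KMPSW} has $2^{O(k^4\log k)}$ branches.

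\paragraph{Decompositions.}
Section~\ref{sec:ext} combines three earlier ideas. The first is the chain of minimum separators, with induction on the excess, from the treewidth reduction of Marx, O'Sullivan and Razgon~\cite{MOR}. The second is the exchange argument for lean decompositions~\cite{Thomas,BD}, used algorithmically in~\cite{lean,ALLLS}. The third is to handle large bags with important separators instead of color coding, as Kumabe~\cite{Kum} and Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} do for edge cuts.

\paragraph{Limitations.}
The constant hidden in $2^{O(k)}$ is large, so~\cite{IYY} remains faster on unweighted instances with small alphabets. We do not determine the optimal exponent for \csp, and we do not treat the more general 0/1/all constraints of~\cite{IYY}.

\subsection{Organization of the paper}

Section~\ref{sec:ill} gives an example and Section~\ref{sec:pre} collects tools. Section~\ref{sec:two} proves the reduction to two labels. Section~\ref{sec:ext} solves the problem when the labels on a small deletion set are prescribed. Sections~\ref{sec:alg} and~\ref{sec:low} prove Theorems~\ref{thm:red} and~\ref{thm:conv}.

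\section{Illustration}\label{sec:ill}

This section is informal. Consider a long path with identity constraints whose ends are roots labeled $1$ and $2$. Any inner vertex is a solution, and the weights decide which one is best. A bounded number of guesses cannot fix all the labels, but the list $\{1,2\}$ serves all solutions. So two is the smallest list size one can hope for.

Now take a star with $r$ long rays and a different root label at the end of each ray. Every label can reach every inner vertex. However, once we know that the center is deleted, or which label it gets, two labels suffice on each ray.

In general we discover such centers by asking questions of the form ``does label $a$ reach vertex $v$?''. A positive answer either raises the value of the relaxation or exposes a deleted vertex. Negative answers accumulate on a cut whose size is bounded by that value. Whenever the value has grown by a factor of $3/2$, we restart with all the labels learned so far as roots, so the numbers of questions form a geometric series. When nothing is left to ask, the vertices that still have three or more possible labels lie behind a separator smaller than the value of the relaxation. This forces a proportional part of the solution to lie outside that region. That part pays for the questions, and we recurse inside.

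\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We assume $k\ge1$ and $s\ge2$. We write $N[S]$ for the closed neighborhood of $S$, and $N(S)=N[S]\setminus S$.

We may assume that all constraints are full permutations. Indeed, add a copy $a'$ of each label $a$, belonging to no list. Map $a$ to $a'$ if $\pi_{uv}(a)$ is undefined, and complete the resulting injection arbitrarily. Two deletion-free labelings of a connected graph agree everywhere or nowhere. A graph with a deletion-free labeling is \emph{satisfiable}, and propagation finds such a labeling in time $O(s(n+m))$.

\subsection{The lifted graph}

The \emph{lift} $H$ has a \emph{node} $(v,a)$ for each $v\in V(G)$ and $a\in\Sigma$, and an edge from $(u,a)$ to $(v,\pi_{uv}(a))$ for each $uv\in E(G)$. The node $(v,a)$ lies \emph{over} $v$, and is \emph{allowed} if $a\in\phi_v$. Let $F_v$ be the set of nodes over $v$, and $F_W=\bigcup_{v\in W}F_v$. For a set $S$ of nodes put
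\[\mu_S(v)=|S\cap F_v|,\qquad d_S(v)=|N(S)\cap F_v|,\qquad \partial S=\{v:d_S(v)>0\}.\]
Each edge of $G$ lifts to a perfect matching, so
\begin{equation}\label{eq:lip}
\mu_S(u)\le\mu_S(v)+d_S(v)\qquad\text{for all }uv\in E(G).
\end{equation}

A \emph{patch} is a set $S$ of allowed nodes such that $N[S]\cap F_v=\{(v,a)\}$ for all $(v,a)\in S$. Equivalently, it is a deletion-free labeling of an induced subgraph, whose vertex set we denote by $V(S)$. Subsets of patches are patches, and $\partial S=N_G(V(S))$ for a patch $S$. Every patch containing a patch $A$ avoids the set
\[T(A)=N[F_{V(A)}\setminus A].\]
If a set $M\supseteq A$ avoids $T(A)$, then $\mu_M=1$ and $d_M=0$ on $V(A)$.

\subsection{Separators}

The function $|N(\cdot)|$ is submodular. Its minimum over the sets that contain $A$ and avoid $T$ is a minimum cut in the \emph{split network}. This network has a unit arc $x^-x^+$ for each node $x$, and an infinite arc $x^+y^-$ for each ordered pair of adjacent nodes. The sources are $x^+$ for $x\in A$ and the sinks are $x^+$ for $x\in T$. If the minimum is $O(k)$, then $O(k)$ graph searches find the largest minimizer.

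We need two known results. The first is the bound on important separators, applied with a new source adjacent to $Q$.

\begin{lemma}[\cite{Marx,CLL}; see {\cite[Chapter 8]{book}}]\label{lem:imp}
Let $Q,T$ be disjoint vertex sets of a graph. In time $4^kk^{O(1)}(n+m)$ one can list at most $4^k$ sets $U$, each avoiding $T$ and satisfying $|(N(U)\cup Q)\setminus U|\le k$, with the following property. If $X$ has size at most $k$, avoids $T$ and meets all $Q$--$T$ paths, then some listed set contains all vertices reachable from $Q\setminus X$ after deleting $X$.
\end{lemma}

\begin{lemma}[{\cite[Section 2]{MOR}}]\label{lem:chain}
Suppose that a minimum $\sigma$--$\tau$ vertex separator has size $\kappa>0$. In time $O(\kappa(n+m))$ one can compute the successive differences of a chain $M_1\subset\dots\subset M_t$ such that $\sigma\in M_i$, $\tau\notin N[M_i]$ and $|N(M_i)|=\kappa$ for all $i$, and every minimum separator is contained in $\bigcup_iN(M_i)$.
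\end{lemma}

\subsection{The relaxation}

Consider a simple graph with permutation constraints, no lists, and some pre-labeled vertices. A walk between pre-labeled vertices is \emph{conflicting} if propagating the label of its first vertex does not give the label of its last vertex. A \emph{cover} is a function $x:V\to\{0,\frac12,1\}$ whose sum along every conflicting walk, counted with multiplicity, is at least $1$. Its value is $\sum_vx(v)$.

\begin{theorem}[\cite{IYY}]\label{thm:iyy}
Given the permutations as tables, in time $O(k(n+m))$ one can find a cover of minimum value or conclude that the minimum exceeds $k$.
\end{theorem}

For $K\subseteq V(G)$ and a patch $S$, let
\[c_K(S)=\sum_{v\in K}d_S(v)+\sum_{v\notin K}\min(2,d_S(v)).\]
For a patch $A$, let $L(A,K)$ be the minimum of $c_K$ over the patches containing $A$.

\begin{lemma}\label{lem:lp}
Among the patches attaining $L(A,K)$ there is a least one under inclusion. In time $O(ks(n+m))$ one can find it or conclude that $L(A,K)>2k$.
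\end{lemma}

\begin{proof}
\emph{A minimizer of $c_\emptyset$.} Add two labels that belong to no list and are fixed by all constraints. At each $v\notin V(A)$ attach a triangle whose constraints compose to a permutation with fixed-point set exactly $\phi_v$. Replace each edge $uv$ with $u\in V(A)$ and $v\notin V(A)$ by an edge from $v$ to a pendant copy of $u$, pre-labeled as in $A$. Then remove $V(A)$.

Removing backtracks from a conflicting walk keeps it conflicting. A conflicting walk without backtracks visits each new vertex at most as often as the vertex $v$ at which it is attached. Hence we may move the values of a cover from the new vertices to these vertices $v$, capping them at $1$.

Given such a cover $x$, let $S$ consist of $A$ and all nodes obtained by propagation from a pendant vertex along a walk of value $0$. For $v\notin V(A)$, two nodes of $N[S]$ over $v$ give a conflicting walk of value $x(v)$, so they force $x(v)=1$. A node of $S$ that is not allowed would give a conflicting walk of value $0$ through its triangle. Thus $S$ is a patch. Since $x\ge\frac12$ on $\partial S$, we get $c_\emptyset(S)\le2\sum_vx(v)$.

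Conversely, for a patch $S\supseteq A$ the function $\frac12\min(2,d_S)$ is a cover. Indeed, a conflicting walk must visit $\partial S$. If it does so only once, at $v$, then propagation from its two ends gives two nodes of $N(S)$ over $v$. So Theorem~\ref{thm:iyy} yields a patch $P\supseteq A$ minimizing $c_\emptyset$, or shows that $L(A,K)\ge L(A,\emptyset)>2k$.

\emph{Uncrossing.} For a patch $S\supseteq A$ put $I=S\cap P$ and
\[J=\{(v,a)\in S\cup P: N[S\cup P]\cap F_v=\{(v,a)\}\}.\]
Both are patches and $A\subseteq I\subseteq J$. If $(v,a)\in S\cup P$, then any node of $J$ over a neighbor of $v$ is adjacent to $(v,a)$. Hence $N[J]\cap F_v\subseteq\{(v,a)\}$. We now verify, one vertex $v$ at a time, that
\[c_K(I)+c_\emptyset(J)\le c_K(S)+c_\emptyset(P).\]
\begin{itemize}
\item If $v\in V(S)\cap V(P)$, then $d_I(v)=d_J(v)=0$. For equal labels this holds because $v\in V(I)$, and for different labels because $N[J]\cap F_v=\emptyset$.
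\item Suppose $(v,a)\in S$ and $v\notin V(P)$. Then $d_I(v),d_J(v)\le1$. If $d_I(v)=1$ then $(v,a)\in N(P)$. If $d_J(v)=1$ then $(v,a)\notin J$, so another node over $v$ lies in $N(P)$. Thus $d_I(v)+d_J(v)\le\min(2,d_P(v))$. The case with $S$ and $P$ exchanged is the same.
\item Otherwise let $N_S=N(S)\cap F_v$, $N_P=N(P)\cap F_v$ and $h(\cdot)=\min(2,|\cdot|)$. Then $d_I(v)\le|N_S\cap N_P|$ and $d_J(v)\le|N_S\cup N_P|$. The claim follows from
\[h(N_S\cup N_P)-h(N_P)\le h(N_S)-h(N_S\cap N_P)\le|N_S|-|N_S\cap N_P|.\]
\end{itemize}
As $c_\emptyset(J)\ge c_\emptyset(P)$, we obtain $c_K(S\cap P)\le c_K(S)$. It therefore suffices to find the least minimizer between $A$ and $P$.

\emph{A flow computation.} Take the split network on $N[P]$ with sources given by $A$, keeping the arcs $x^+y^-$ only for $x\in P$. For each $v\in\partial P$, join $x^+$ by an infinite arc to a new vertex $\hat v$ for all $x\in N(P)\cap F_v$. Join $\hat v$ to the sink with capacity $\infty$ if $v\in K$, and $2$ otherwise. For $A\subseteq S\subseteq P$, consider the cuts in which $\{x\in P:x^+\text{ is on the source side}\}=S$. The cheapest has capacity $c_K(S)$. So the least minimum cut gives the least minimizer.
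\end{proof}

\section{Reduction to two labels}\label{sec:two}

A patch $R\supseteq A$ is \emph{rooted at $A$} if every component of $H[R]$ meets $A$.

\begin{theorem}\label{thm:two}
Given a patch $A$ and an integer $k$, in time $2^{O(k)}s(n+m)$ one can list $2^{O(k)}$ pairs $(U,Z)$, with $U\subseteq V(H)$ and $Z\subseteq V(G)$, such that:
\begin{enumerate}
\item[(a)] in each pair, $\mu_U\le2$, $|Z|\le18k$, and $U\setminus F_Z$ is a union of components of $H-F_Z$;
\item[(b)] for every patch $R$ rooted at $A$ with $|\partial R|\le k$, some pair satisfies $R\subseteq U$ and $N(R)\subseteq U\cup F_Z$.
\end{enumerate}
\end{theorem}

Fix $R$ as in (b). We describe a procedure that asks $O(k)$ yes/no questions about $R$, runs in time $k^{O(1)}s(n+m)$, and returns a suitable pair. The theorem follows by running it on all sequences of answers. Runs that become undefined, exceed these bounds, or violate (a) are discarded.

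If $A=\emptyset$, then $R=\emptyset$ and we return $(\emptyset,\emptyset)$. Otherwise we perform one \emph{stage}, described next, followed by one recursive call.

\subsection{The potential}

During a stage, $\partial R$ refers to the graph $G$ at its start. We maintain a set $X_0\subseteq\partial R$ of removed vertices and a set $K$ of marked vertices disjoint from $\partial R$. Both are initially empty. We also add nodes of $R$ to $A$, and disallow some nodes outside $R$. Other neighborhoods, patches and values of $L$ refer to the current graph $G-X_0$ and the current lists. The potential is
\[\Lambda=L(A,K)+2|X_0|.\]
The patch $R$ shows that $\Lambda\le2k$. The potential never decreases. This is clear when we enlarge $A$ or $K$, or shrink a list. Removing an unmarked vertex lowers $L(A,K)$ by at most $2$, since restoring it adds at most $2$ to the cost of any patch.

\begin{step}[Stabilization]\label{st:stab}
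Compute the least patch $S$ attaining $L(A,K)$. If some $v\notin K$ has $d_S(v)\ge3$, ask whether $v\in\partial R$. Add $v$ to $X_0$ if so and to $K$ if not, and repeat. Otherwise return $S$, which now satisfies $|N(S)|=L(A,K)$.
\end{step}

\begin{lemma}\label{lem:stab}
Each question in Step~\ref{st:stab} increases $\Lambda+|X_0|$.
\end{lemma}

\begin{proof}
This is clear for a positive answer. Suppose that $v$ is marked and that a patch $S'\supseteq A$ has $c_{K\cup\{v\}}(S')\le L(A,K)$. Then $S'$ attains $L(A,K)$, so $S'\supseteq S$. Hence $N[S']$ has at least three nodes over $v$. As $S'$ is a patch, $d_{S'}(v)\ge3$. Thus $c_{K\cup\{v\}}(S')>c_K(S')=L(A,K)$, a contradiction.
\end{proof}

\subsection{Exploration}

A stage begins with a stabilization, followed by a sequence of \emph{epochs}. In an epoch we maintain a set $U$ of explored nodes, which need not be a patch, and a set $D$ of nodes known to lie outside $R$. Nodes stay in $D$ even if their vertex is removed. Write $g(M)=|N(M)\cup D|$.

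\begin{step}[Starting an epoch]\label{st:epoch}
Put $\Lambda_0=\Lambda$, $A_0=A$ and $D=\emptyset$. Let $U$ be the patch returned by the last stabilization.
\end{step}

\begin{step}[Exploration]\label{st:exp}
Replace $U$ by the largest minimizer of $g$ among the supersets of $U$ that avoid $T(A_0)\cup D$. If $N(U)\subseteq D$, go to Step~\ref{st:rec}. Otherwise choose $x\in N(U)\setminus D$ and ask whether $x\in R$.
\begin{itemize}
\item If not, add $x$ to $D$, disallow it, and repeat this step.
\item If so, add $x$ to $A$ and stabilize, obtaining $S$. Replace $U$ by $(U\setminus F_{X_0})\cup S$. If now $\Lambda>\frac32\Lambda_0$, start a new epoch. Otherwise repeat this step.
\end{itemize}
\end{step}

The largest minimizer is found by a flow computation in the current lift with $D$ removed. The next lemma bounds the flow by $2k$.

\begin{lemma}\label{lem:inv}
At the start of each execution of Step~\ref{st:exp}, the set $U$ contains $A$, avoids $T(A_0)\cup D$, and satisfies $g(U)\le\min(\Lambda,\frac32\Lambda_0)$. A positive answer, together with the stabilization after it, increases $\Lambda+|X_0|$.
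\end{lemma}

\begin{proof}
At the start of an epoch, $g(U)=L(A,K)\le\Lambda$. Neither enlarging $U$ nor a negative answer increases $g(U)$.

Consider a positive answer. Let $L,L'$ be the values of $L(A,K)$ before the answer and after the stabilization. Let $X'$ be the set of newly removed vertices, and put $U_1=U\setminus F_{X'}$. We write $N'$ and $g'$ for $N$ and $g$ in the new graph. Clearly $g'(U_1)\le g(U)$.

The patch $S$ contains the new set $A$ and avoids $T(A_0)\cup D$. In the old graph, $U_1\cap S$ is a patch containing the old set $A$, and the vertices of $X'$ are unmarked. Hence
\[L\le|N'(U_1\cap S)|+2|X'|.\]
Moreover $g'(M)=|N'(M)|+|D\setminus N'(M)|$, and the second term does not grow from $U_1$ to $U_1\cup S$. By submodularity,
\begin{align*}
g'(U_1\cup S)-g'(U_1)&\le|N'(U_1\cup S)|-|N'(U_1)|\\
&\le|N'(S)|-|N'(U_1\cap S)|\le L'-L+2|X'|.
\end{align*}
The last expression is the increase of $\Lambda$. So $g(U)\le\Lambda$ is preserved, and the epoch continues only if $\Lambda\le\frac32\Lambda_0$.

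If $X'\ne\emptyset$, then $|X_0|$ grows. Otherwise $U\cup S$ properly contains the largest minimizer $U$. Then $g$ increases strictly, and hence so does $\Lambda$.
\end{proof}

Let $\lambda$ be the value of $\Lambda_0$ in the last epoch of the stage. After the last stabilization we have $\Lambda\le\frac32\lambda$, and so $|X_0|\le\frac34\lambda$. By Lemmas~\ref{lem:stab} and~\ref{lem:inv}, there are $O(\lambda)$ stabilization questions and $O(\lambda)$ positive answers in Step~\ref{st:exp}. In each epoch that step receives $|D|\le\frac32\Lambda_0$ negative answers, and $\Lambda_0$ grows geometrically from one epoch to the next. So $O(\lambda)$ questions have been asked in all.

\subsection{The recursive call}

When the exploration ends, $N(U)$ avoids $R$. Since $R$ is rooted at $A\subseteq U$, we have $R\subseteq U$. For $j\in\{2,3\}$ let
\[B_j=\{v:\mu_U(v)<j\le\mu_U(v)+d_U(v)\}.\]
Then $|B_2|+|B_3|\le|N(U)|\le\frac32\lambda$.

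\begin{step}[Recursion]\label{st:rec}
Choose $j\in\{2,3\}$ with $|B_j|\le\frac34\lambda$. Put $W=\{v:\mu_U(v)\ge j\}$ and $B=N_{G-X_0}(W)$. Determine $A'=R\cap F_B$ by asking about each node of $U\cap F_B$. Recurse on $G'=G[W\cup V(A')]$, with root patch $A'$ and target $R'=R\cap F_{W\cup B}$, obtaining $(U',Z')$. Return
\[U^*=(U\setminus F_W)\cup(U'\cap F_W),\qquad Z^*=X_0\cup\partial U\cup Z'.\]
\end{step}

By~\eqref{eq:lip}, $B\subseteq B_j\subseteq\partial U$. So this step asks at most $2|B|=O(\lambda)$ questions. As $U$ avoids $T(A_0)$, the set $V(A_0)$ is disjoint from $W\cup B$. Any path in $R$ from $F_W$ to $A_0$ therefore passes through $A'$, so $R'$ is rooted at $A'$. Its boundary in $G'$ is contained in $\partial R\cap W$.

\begin{lemma}\label{lem:pay}
$\lambda\le8|\partial R\setminus W|$.
\end{lemma}

\begin{proof}
The set $R_1=R\setminus F_{W\cup B}$ is a patch containing $A_0$. Its boundary lies in $(\partial R\setminus W)\cup(B\cap V(R))$. Use it to bound the potential at the start of the last epoch. A vertex of $\partial R\setminus W$ is unmarked and contributes at most $2$, whether or not it was removed. All removed vertices are of this kind. A vertex of $B\cap V(R)$ contributes at most $1$, since $R$ is a patch. Hence
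\[\lambda\le2|\partial R\setminus W|+|B|\le2|\partial R\setminus W|+\tfrac34\lambda.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:pay}, the values $\lambda$ of all stages sum to at most $8k$. A stage with $\lambda=0$ has $A'=\emptyset$ and is the last one. So there are $O(k)$ stages and $O(k)$ questions, each taking time $O(ks(n+m))$. A stage adds at most $\frac34\lambda+\frac32\lambda$ vertices to $Z^*$, so $|Z^*|\le18k$.

The other properties follow by induction. We have $\mu_{U^*}\le2$ because $j\le3$, and $R\subseteq U^*$ because $R\subseteq U$ and $R'\subseteq U'$. Since $X_0\cup B\subseteq Z^*$, each component $C$ of $G-Z^*$ lies inside $W$ or avoids it. If $C$ avoids $W$, then $d_U=0$ on $C$. Hence $U^*\cap F_C$ is closed under adjacency in $H[F_C]$ and contains $N(R)\cap F_C$. If $C\subseteq W$, the same two facts are inherited from $(U',Z')$, because $N(R)\cap F_C\subseteq N(R')$.
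\end{proof}

\section{Extending a labeling of a deletion set}\label{sec:ext}

Suppose we are given a set $Y$ with $|Y|\le k$, a deletion-free labeling $\Psi_0$ of $G-Y$, and a map $\beta_0:Y\to\Sigma\cup\{\bot\}$. Call $X\subseteq V(G)\setminus Y$ \emph{feasible} if some labeling extending $\beta_0$ deletes exactly $X$ outside $Y$.

\begin{theorem}\label{thm:ext}
In time $2^{O(k)}s(n+m)$ one can find, for each $j\le k$, a lightest feasible set of size at most $j$, or conclude that there is none.
\end{theorem}

Remove the vertices deleted by $\beta_0$. We may assume that the rest of $\beta_0$ is a patch $A$, since otherwise no set is feasible.

\begin{step}[Shrinking the alphabet]\label{st:six}
Apply Theorem~\ref{thm:two} to $A$ and branch on the pair $(U,Z)$. For $v\notin Y$, keep in $\phi_v$ only $\Psi_0(v)$ and the labels occurring in $U\cap F_v$. For $v\in Y$, keep only $\beta_0(v)$.
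\end{step}

Every feasible set $X$ of size at most $k$ survives in some branch. Indeed, the labels on the components of $G-X$ that meet $Y$ form a patch rooted at $A$ with boundary in $X$, and the other components can be labeled by $\Psi_0$. Rename each list as a subset of $\{1,2,3\}$ and complete the resulting partial permutations. For the rest of the section, $s=6$.

\subsection{Pieces and tables}

A \emph{piece} is a set $C\subseteq V(G)\setminus Y$, and its \emph{border} is $N(C)$. Let $G_C$ have vertex set $N[C]$ and all edges with an end in $C$. Let $\|C\|$ be its number of vertices and edges. A \emph{state} of $C$ assigns to each border vertex $\bot$ or a label from its list.

A \emph{table} for $C$ has an entry for each state $\beta$ and each $j\le k$. The entry is either undefined, or a set of size at most $j$ that is exactly the set deleted in $C$ by some labeling of $G_C$ extending $\beta$. Let $|X|\le k$. The table \emph{covers} $X$ if the following holds for every labeling $\Psi$ of $G_C$ that deletes only vertices of $X$: writing $X'=C\cap\Psi^{-1}(\bot)$, the entries $(\Psi|_{N(C)},j)$ with $j\ge|X'|$ are defined and have weight at most $\omega(X')$.

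The \emph{trivial table} stores $\emptyset$ for each state that extends without deletions in $C$. It covers every $X$ disjoint from $C$.

\emph{Splitting} $C$ at $B\subseteq C$ produces as \emph{children} the components of $G[C\setminus B]$. A labeling $\alpha$ of $G_C[B\cup N(C)]$ determines a state of each child. Given tables for the children, we \emph{evaluate} $\alpha$ by finding, for each $j$, the lightest union of the vertices that $\alpha$ deletes in $B$ with one matching entry per child, of total size at most $j$. Dynamic programming over the children does this in time $k^{O(1)}\|C\|$.

A split is \emph{efficient} if, given tables for the children, we can compute in time $2^{O(k)}\|C\|$ a table for $C$ that covers every set covered by all of them. We use two kinds of efficient splits.

\subsection{Shrinking the borders}

\begin{lemma}\label{lem:carve}
Let $U_1,\dots,U_p\subseteq C$ satisfy $|N(U_i)|\le q$. In time $(p+q)^{O(1)}\|C\|$ one can find $B\subseteq C$ such that $|B\cap U_i|\le q$ for all $i$, and each component of $G[C\setminus B]$ has at most $q$ neighbors.
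\end{lemma}

\begin{proof}
We work in $G_C$ and maintain a set $B^+\supseteq N(C)$ such that each component of $G_C-B^+$ has at most $q$ neighbors. Initially $B^+=N[C]$.

To \emph{process} $U_i$, find a smallest set $Z$ meeting all paths from $B^+\cap U_i$ to $N(U_i)$ in $G_C[N[U_i]]$, and replace $B^+$ by $(B^+\setminus U_i)\cup Z$. We have $|Z|\le q$. By Menger's theorem there are $|Z|$ disjoint such paths, each with exactly one vertex of $Z$. Let $W\subseteq U_i$ be the set reachable in $G_C-Z$ from the old set $(B^+\cap U_i)\setminus Z$.

A new component inside $W$ has all its neighbors in $Z$. Any other new component lies in an old component $\Gamma$, and its neighbors lie in $(N(\Gamma)\setminus W)\cup(Z\cap\Gamma)$. For $z\in Z\cap\Gamma$, the part of its path before $z$ starts outside $\Gamma$ and lies in $W$. It therefore contains a vertex of $N(\Gamma)\cap W$. Thus $|Z\cap\Gamma|\le|N(\Gamma)\cap W|$, and the invariant is preserved.

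Process each $U_i$ once. Now at most $pq$ vertices of $\bigcup_iU_i$ lie in $B^+$. While some $U_i$ has more than $q$ vertices in $B^+$, process it again, which lowers this number. Finally return $B=B^+\cap C$.
\end{proof}

\begin{lemma}\label{lem:shrink}
If $|N(C)|\le16k$, then in time $2^{O(k)}\|C\|$ one can find an efficient split of $C$ whose children have borders of size at most $4k$.
\end{lemma}

\begin{proof}
Only states with at most $k$ deleted vertices matter for covering. For each such state $\beta$, let $A_\beta$ be the patch formed by its labels in $G_C-\beta^{-1}(\bot)$. Apply Lemma~\ref{lem:lp} there with $K=\emptyset$. If the minimum exceeds $2k$, no extension of $\beta$ deletes at most $k$ vertices of $C$, and we skip $\beta$. Otherwise we get a patch $P$ whose boundary $Y_\beta\subseteq C$ has size at most $2k$. Let $\rho_\beta$ be the extension of $\beta$ that follows $P$, deletes $Y_\beta$, and follows $\Psi_0$ on the rest of $C$.

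Put $G_\beta=G_C-\beta^{-1}(\bot)-Y_\beta$. For each $\gamma:Y_\beta\to\Sigma\cup\{\bot\}$, let $Q$ be the set of vertices of $C\setminus Y_\beta$ whose label in $\rho_\beta$ violates a constraint with a vertex labeled by $\gamma$. Apply Lemma~\ref{lem:imp} in $G_\beta$ to $Q$ and $V(A_\beta)$. Each listed set $U$ lies in $C$ and has at most $k+2k+k$ neighbors in $G_C$. The set
\[U^+=Y_\beta\cup Q\cup N_{G_\beta}[U]\]
has at most $3k$ vertices outside $U$.

Apply Lemma~\ref{lem:carve} with $q=4k$ to all $2^{O(k)}$ listed sets, and split at the resulting set $B$. Then $|B\cap U^+|\le7k$ for each of them. To compute a table, consider every triple $(\beta,\gamma,U)$ and evaluate all labelings $\alpha$ of $G_C[B\cup N(C)]$ that agree with $\rho_\beta$ outside $B\cap U^+$. Keep the best results. There are $2^{O(k)}$ evaluations.

Suppose that the tables of the children cover $X$. Let $\Psi$ be a labeling of $G_C$ that deletes only vertices of $X$. Let $\beta$ be its state, let $\gamma=\Psi|_{Y_\beta}$, and let $X'$ be the set it deletes in $C$. On each component of $G_\beta-X'$, the labelings $\Psi$ and $\rho_\beta$ agree everywhere or nowhere. They agree on $V(A_\beta)$ and disagree on $Q\setminus X'$, so $X'$ separates these sets. Hence the set $\Delta$ reachable from $Q\setminus X'$ in $G_\beta-X'$ lies in a listed set $U$.

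Let $\Psi'$ equal $\Psi$ on $\Pi=Y_\beta\cup Q\cup N_{G_\beta}[\Delta]$ and $\rho_\beta$ elsewhere. To see that $\Psi'$ is a labeling, consider an edge $uv$ with undeleted ends $u\in\Pi$ and $v\notin\Pi$. Then $u\notin\Delta$, so $u\in Y_\beta$. If $v\in C$, the constraint holds because $v\notin Q$. If $v\in N(C)$, it holds because $\rho_\beta(v)=\Psi(v)$. So $\Psi'$ is a labeling. It extends $\beta$ and deletes a subset of $X'$ in $C$. Since $\Pi\subseteq U^+$, its restriction to $B\cup N(C)$ is evaluated, which gives the required entries.
\end{proof}

\subsection{Sweeps}

A \emph{sweep} of $C$ is a set $W\subseteq C$ together with an interval of integers for each vertex of $C$, such that:
\begin{itemize}
\item adjacent vertices have intersecting intervals;
\item vertices outside $W$ have one-point intervals;
\item each integer lies in the intervals of at most $12k$ vertices of $W$.
\end{itemize}
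A sweep of $C$ restricts to a sweep of any subset of $C$. We keep the endpoints sorted.

\begin{lemma}\label{lem:sweep}
If $|N(C)|\le4k$, then splitting $C$ at a sweep $W$ is efficient, and the children have borders of size at most $16k$.
\end{lemma}

\begin{proof}
For each endpoint $i$, form a bag consisting of $N(C)$ and the vertices of $W$ whose interval contains $i$. These bags have size at most $16k$ and form a path decomposition of $G_C[W\cup N(C)]$. All vertices of a child have the same one-point interval, and its border lies in the corresponding bag. Assign the child to that bag. Run the usual dynamic program along the path, recording the labels in the current bag and the number of deletions, and add the entries of each child at its bag.
\end{proof}

Let $\beta$ be a state of $C$. A node of $F_C$ is \emph{suggested} if it is adjacent to $(u,\beta(u))$ for some undeleted border vertex $u$. It is \emph{excluded} if it is not allowed or another node over the same vertex is suggested. Add to $H[F_C]$ a node $\sigma$ adjacent to the suggested nodes and a node $\tau$ adjacent to the excluded ones. A \emph{separator for $(C,\beta)$} is a subset of $F_C$ separating $\sigma$ from $\tau$. Let $\kappa(C,\beta)$ be its minimum size.

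\begin{lemma}\label{lem:six}
If $\kappa(C,\beta)\le6k$, then in time $O(k\|C\|)$ one can find at most six sweeps of $C$ such that every node of every minimum separator for $(C,\beta)$ lies over one of their sets $W$.
\end{lemma}

\begin{proof}
If $\kappa(C,\beta)=0$, no sweep is needed. Otherwise take the chain $M_1\subset\dots\subset M_t$ of Lemma~\ref{lem:chain}. Fix $j\in\{1,\dots,6\}$. Let $\ell(v)$ be the first $i$ with $|N[M_i]\cap F_v|\ge j$, and let $r(v)$ be the first $i$ with $|M_i\cap F_v|\ge j$. Use $t+1$ if there is no such $i$. Give $v$ the interval $[\ell(v),r(v)]$, and put $W_j=\{v:\ell(v)<r(v)\}$.

By~\eqref{eq:lip}, adjacent vertices have intersecting intervals. If $\ell(v)\le i<r(v)$, then $N(M_i)$ meets $F_v$, so this holds for at most $6k$ vertices. A vertex of $W_j$ whose interval contains $i$ satisfies this condition for $i$ or for $i-1$. Hence $W_j$ is a sweep. Finally, if $N(M_i)$ meets $F_v$, then $v\in W_j$ for $j=|M_i\cap F_v|+1$.
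\end{proof}

\subsection{The decomposition}

\begin{step}[One round]\label{st:round}
Let $C$ be a piece with $|N(C)|\le4k$. Compute the sweeps of Lemma~\ref{lem:six} for all states with $\kappa(C,\beta)\le6k$. Starting with $C$ as the only current piece, handle the sweeps one after another. For each sweep, split every current piece at its restriction, and then split every child by Lemma~\ref{lem:shrink}.
\end{step}

After each sweep the borders again have size at most $4k$. The current pieces are disjoint and pairwise nonadjacent, so their total size is $O(\|C\|)$. The endpoints of a sweep can be bucket-sorted and distributed among them in time $O(\|C\|)$. There are $2^{O(k)}$ sweeps, so a round takes time $2^{O(k)}\|C\|$.

Fix an inclusion-minimal feasible set $X$ with $|X|\le k$, and a labeling $\Psi$ witnessing it. Give each piece the state induced by $\Psi$, and omit this state from the notation. Define $\ex(C)=6|X\cap C|-\kappa(C)$.

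\begin{lemma}\label{lem:excess}
Every piece has $0\le\ex(C)\le6k$. If a round applied to $C$ ends with a piece $C'$ that meets $X$, then $\ex(C')<\ex(C)$.
\end{lemma}

\begin{proof}
First let $C'$ be any subset of $C$. Let $Z'$ be a minimum separator for $C'$, and let $M'\subseteq F_{C'}$ be the set reachable from $\sigma$ once $Z'$ is removed. We claim that
\[Z=Z'\cup F_{X\cap(C\setminus C')}\]
is a separator for $C$. Put $M=M'\cup\{(v,\Psi(v)):v\in C\setminus(C'\cup X)\}$. No node of $M'$ is excluded for $C'$, so these nodes are allowed and respect the labels of $\Psi$ outside $C'$. Hence no node of $M$ is excluded for $C$. Now take a node of $F_C$ that is suggested for $C$ or adjacent to $M$. If it lies over $C'$, it belongs to $M'\cup Z'$. Otherwise it lies over $X$ or agrees with $\Psi$. In all cases it belongs to $M\cup Z$, which proves the claim. Taking $C'=\emptyset$ gives $\kappa(C)\le6|X\cap C|$, and the first assertion follows.

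Now let $C'$ be as in the second assertion, and suppose that $Z'=\emptyset$. By~\eqref{eq:lip}, $\mu_{M'}$ is constant on each component of $G[C']$. It equals $1$ at a vertex with a suggested node. So $M'$ labels each component that has an undeleted border neighbor, consistently with the border. The other components can be labeled by $\Psi_0$. Then $X\setminus C'$ is feasible, contradicting minimality.

Thus $Z$ has a node over $C'$. Since $C'$ avoids all sweeps of the round, Lemma~\ref{lem:six} shows that $Z$ is not a minimum separator. Therefore $\kappa(C')+6|X\cap(C\setminus C')|>\kappa(C)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
In each branch of Step~\ref{st:six}, start from the piece $V(G)\setminus Y$ and apply Step~\ref{st:round} to all current pieces, $6k+1$ times in succession. By Lemma~\ref{lem:excess}, the final pieces avoid every minimal feasible set of size at most $k$. Their trivial tables therefore cover all these sets. All splits were efficient, so we can compute, bottom-up, a table for $V(G)\setminus Y$ that covers them too. Weights are nonnegative, so each optimum is attained by a minimal feasible set. Return the best entries for $\beta_0$ over all branches. The total time is $2^{O(k)}s(n+m)$.
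\end{proof}

\section{The algorithm for Weighted Node Unique Label Cover}\label{sec:alg}

\subsection{Reduction to a sparse CSP}

\begin{lemma}\label{lem:comp}
Given a deletion set $Y$ with $|Y|\le k+1$, one can solve \wulc{} in time $2^{O(k)}s^3(n+m)$ using $2^{O(k)}$ calls of the kind described in Theorem~\ref{thm:red}.
\end{lemma}

Compute a deletion-free labeling $\Psi_0$ of $G-Y$. For the analysis, fix an optimal solution $X$ with a labeling $\Psi$. Let $\Gamma_1,\dots,\Gamma_r$ be the components of $G-X$ that meet $Y$, so $r\le k+1$. We may assume that $\Psi=\Psi_0$ on all other components. Below, to guess means to try all possibilities, and we follow the branch with the correct guesses.

\begin{step}[Finding the zones]\label{st:zones}
Guess a subset $\{y_1,\dots,y_r\}$ of $Y$ with one vertex in each of these components, and number the components so that $y_i\in\Gamma_i$. Consider the auxiliary instance on $G$ with alphabet $\{1,\dots,k+1\}$, full lists and identity constraints. Apply Theorem~\ref{thm:two} to the patch $\{(y_i,i):1\le i\le r\}$, and guess the pair $(U,Z)$ for the target $\bigcup_i\Gamma_i\times\{i\}$. Add $Y$ to $Z$. Guess the partition of $Z$ into $Z_\bot=Z\cap X$, the sets $Z_i=Z\cap\Gamma_i$, and the remainder $Z_0$.
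\end{step}

We have $|Z|\le20k$. Since $\mu_U\le2$, each vertex of $Z$ has at most four possible parts. So this step has $2^{O(k)}$ branches.

The \emph{type} of a component $C$ of $G-Z$ is the set of indices $i\ge1$ such that $N(C)$ meets $Z_i$. The \emph{zone} $V_e$ is the union of the components of type $e$; we consider only types that occur. If $v\notin Z$ has a neighbor in $\Gamma_i$, then $(v,i)\in U$ by Theorem~\ref{thm:two}(b). By part (a), $(u,i)\in U$ for every $u$ in the component of $G-Z$ containing $v$. This has two consequences.
\begin{itemize}
\item Each type has at most two elements. A zone of type $\{i,j\}$ links $\Gamma_i$ to $\Gamma_j$, so it meets $X$. Hence at most $k$ types have two elements.
\item Each vertex of $X\setminus Z$ is adjacent to at most two of the $\Gamma_i$. Hence the numbers $k_i=|N(\Gamma_i)\setminus Z|$ sum to at most $2k$.
\end{itemize}

\begin{step}[Distributing the budget]\label{st:budget}
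Discard the branch if some type has more than two elements, if more than $k$ types have two elements, if $Z_0$ meets $Y$, or if an edge joins two different sets among $Z_0,Z_1,\dots,Z_r$. Otherwise guess the numbers $k_i$ and $b_e=|X\cap V_e|$, subject to $\sum_ik_i\le2k$ and $|Z_\bot|+\sum_eb_e\le k$.
\end{step}

These are $O(k)$ nonnegative integers with sum $O(k)$, so there are $2^{O(k)}$ choices.

\begin{step}[Building the domains]\label{st:dom}
For each $i\ge1$ and each $a\in\phi_{y_i}$, apply Theorem~\ref{thm:two} to the original instance on $G-Z_\bot$, with patch $\{(y_i,a)\}$ and parameter $k_i+1$. Form the sequence of all maps $Z_i\to\Sigma$ whose nodes lie in one of the returned sets. Guess the position $p_i$ of $\Psi|_{Z_i}$ in the sequence for $a=\Psi(y_i)$. Take the $p_i$-th map, where it exists, from the sequence of \emph{every} $a\in\phi_{y_i}$. Let $D_i$ consist of those maps that are labelings of $G[Z_i]$.
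\end{step}

The position $p_i$ exists because $\Psi|_{\Gamma_i}$ is a rooted patch with $k_i$ boundary vertices in $G-Z_\bot$. Since $y_i\in Z_i$, each sequence for $i$ has length $2^{O(k_i+|Z_i|)}$. So there are $2^{O(k)}$ choices for $(p_1,\dots,p_r)$. The labels $\Psi(y_i)$ themselves are not guessed. We have $|D_i|\le|\phi_{y_i}|$, and $\Psi|_{Z_i}\in D_i$ in the correct branch.

\begin{step}[Building the costs]\label{st:cost}
Create a variable with domain $D_i$ for each $1\le i\le r$, and a cost table on the variables of $e$ for each type $e$. Values of these variables, together with $\bot$ on $Z_\bot$ and $\Psi_0$ on $Z_0$, prescribe a value for every vertex of $N(V_e)$. The cost is the least weight of a set of at most $b_e$ vertices of $V_e$ whose deletion lets these values extend to $G_{V_e}$. It is $\infty$ if there is no such set. Solve this instance of \csp.
\end{step}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
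A zone avoids $Y$, so $\Psi_0$ labels it. Each cost is therefore given by Theorem~\ref{thm:ext}, applied to $G_{V_e}$ with deletion set $N(V_e)$ and parameter $20k$. There are $O(ks^2)$ costs in each of the $2^{O(k)}$ branches, which gives the time bound.

Take an assignment of finite cost $c$ in any surviving branch. By Steps~\ref{st:budget} and~\ref{st:dom}, it defines a labeling of $G[Z]$. The zones are pairwise nonadjacent, so their extensions combine into a labeling of $G$. This labeling deletes at most $k$ vertices, of total weight $\omega(Z_\bot)+c$. In the correct branch, the assignment $(\Psi|_{Z_i})_i$ has cost at most $\omega(X\setminus Z)$. So the best solution over all branches is optimal, and none is found only if none exists.
\end{proof}

\subsection{Finding a first deletion set}

We obtain $Y$ by iterative compression~\cite{RSV}. To avoid $n$ iterations, we start from a rough approximation.

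\begin{lemma}\label{lem:apx}
Let $G$ be connected and unsatisfiable. In time $O(ks^2(n+m))$ one can find a set $Z$ of size $O(ks)$ such that every solution has a vertex in $Z$ or in a satisfiable component of $G-Z$.
\end{lemma}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ so that every prefix is connected, and put $v_1$ in $Z$. For each label $a$ do the following. Let $A_i$ be the patch on $\{v_1,\dots,v_i\}$ containing $(v_1,a)$, if it exists, and let $A_0=\emptyset$. Call $i$ \emph{good} if $A_i$ exists and some set $M\supseteq A_i$ of allowed nodes avoids $T(A_i)$ and has $|N(M)|\le3k$. The good indices form an initial segment that contains $0$ but not $n$.

As $i$ grows, the split network only gains sources and sinks. We keep the flow and resume the residual search at each addition, restarting the search only after an augmentation. Stopping after $3k+1$ augmentations, we find the largest good $i$, and then a witness $M$, in time $O(ks(n+m))$. Put $v_{i+1}$ and $\partial M$ in $Z$. If $A_{i+1}$ exists and Lemma~\ref{lem:lp} finds a patch $P\supseteq A_{i+1}$ with $c_\emptyset(P)\le2k$, put $\partial P$ in $Z$ as well.

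Let $X$ be a solution with a labeling in which $v_1$ gets the label $a$. The vertices $v_1,\dots,v_i$ lie in one component of $G-\partial M$. On this component $\mu_M=1$ by~\eqref{eq:lip}, so $M$ labels it. Hence we are done if $X$ meets $\{v_1,\dots,v_{i+1}\}$.

Otherwise the labeling is a patch $R\supseteq A_{i+1}$ with $\partial R\subseteq X$, so $P$ exists. Suppose that $\partial P$ avoids $X$. A vertex of $\partial(R\cap P)$ cannot lie in both $V(R)$ and $V(P)$, since its two labels would then agree. It cannot lie in both boundaries either. So it lies in one of the two patches and in the boundary of the other, and only one node of $N(R\cap P)$ lies over it. Thus $|N(R\cap P)|\le|\partial R|+|\partial P|\le3k$. This makes $i+1$ good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Repeatedly discard the satisfiable components, apply Lemma~\ref{lem:apx} to a remaining component, and remove the resulting set $Z$. If a solution exists, each application lowers the minimum size of a deletion set. So we may reject if an unsatisfiable component remains after $k$ applications. Otherwise the union $Y'$ of the sets $Z$ is a deletion set of size $O(k^2s)$.

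Start with $G-Y'$ and its empty solution, and restore the vertices of $Y'$ one at a time. The previous solution together with the restored vertex is a deletion set of size at most $k+1$, so Lemma~\ref{lem:comp} applies. If some intermediate graph has no solution, neither has $G$. Otherwise the last application returns an optimal solution for $G$. There are $O(k^2s)$ applications, which gives the stated bounds.
\end{proof}

\section{A lower bound for large alphabets}\label{sec:low}

As in the hardness proof of~\cite{CCHPP}, we encode a number by the position of a deletion on a path.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Optimize isolated variables separately, and absorb the remaining unary costs into constraints. We may assume that the domain is $\{1,\dots,d\}$ and that each constraint has a pair of finite cost.

We use one gadget. Let $u,v$ be vertices, called \emph{hubs}, and let $f$ and $g$ map their respective labels to $\{1,\dots,t\}$. Join $u$ to $v$ by a path with inner vertices $1,\dots,t$. The list of vertex $p$ contains $(\mathrm L,a)$ for each label $a$ of $u$ with $p<f(a)$, and $(\mathrm R,b)$ for each label $b$ of $v$ with $p>g(b)$. The first edge matches $a$ with $(\mathrm L,a)$, the last edge matches $(\mathrm R,b)$ with $b$, and the other edges carry the identity. If the hubs have labels $a$ and $b$, then some inner vertex must be deleted. Deleting $p$ alone suffices exactly when $g(b)\le p\le f(a)$.

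Create a hub for each variable, with the domain as its list, and a hub for each constraint, with the pairs of finite cost as its list. Join each constraint hub to each of its two variable hubs by two gadgets in opposite directions. In these gadgets the inner vertices have weight $0$, and $f$ and $g$ return the value of the variable or the relevant coordinate of the pair. With one deletion per gadget, these two numbers are forced to be equal.

Attach a fifth gadget to each constraint hub, leading to a new hub with a single label and $g=1$. Sort the pairs by nonincreasing cost, let $f$ be the rank, and give vertex $p$ the cost of the pair of rank $p$ as its weight. The cheapest admissible deletion then costs exactly as much as the chosen pair.

Finally, give each hub a weight $\Omega$ exceeding the sum of all other weights, and allow $5k$ deletions. A solution of weight below $\Omega$ keeps all hubs and deletes exactly one vertex from each of the $5k$ gadgets. Hence the optimum is below $\Omega$ if and only if the CSP has finite optimum, and in that case the two optima are equal. Every list has at most $d^2+d$ labels. Renaming the labels separately at each vertex gives an alphabet of that size, with partial permutations as constraints.
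\end{proof}

\end{document}
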